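\documentclass[aip,reprint,cha]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\size}[1]{\langle #1\rangle}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global reconstruction of neuromorphic dynamics from an arbitrarily
short scalar time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuptsov and Stankevich found numerically that neural networks trained on one
period of a bursting neuron model can reproduce regimes absent from the data.
We prove that any piece of any trajectory with nonconstant voltage determines
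the whole dynamics. This holds for their model and for its generalizations
with any number of gating variables. The reason is that every such trajectory,
continued to complex time, is dense in the complex state space. Consequently,
an autoencoder and a latent network with meromorphic activations that fit one
scalar record exactly reproduce the system globally, whatever their width and
depth. For inexact voltage data we give a radial basis network, trained in
closed form and using no knowledge of the equations, that finds the dimension
and converges to the true vector field. Finally, within the model class, a
record of any one variable determines the number of gates and their
parameters, up to the voltage scale if a gate is recorded. Under Gaussian
noise, the probability of misjudging the stability of an unobserved hyperbolic
fixed point decays exponentially with the number of samples.
\end{abstract}

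\maketitle

\begin{quotation}
A limit cycle is only a curve, and a smooth vector field can be changed freely
away from it. It is therefore commonly held that a periodic signal cannot
reveal the dynamics elsewhere unless the form of the equations is known. Many
neural networks, however, extend to complex values of their arguments, and so
does a neuron model. We show that the complex continuation of a single spike
passes arbitrarily close to every state of the neuron. A network that is exact
on the spike is then exact at states that the real trajectory never
approaches, including a coexisting rest state.
\end{quotation}

\section{Introduction}

Reconstruction of dynamics from a scalar signal goes back to derivative and
delay embeddings~\cite{Packard,Takens}, which are now often combined with
autoencoders~\cite{Bakarji}. In paper~\cite{KS}, Kuptsov and Stankevich apply
this approach to a Hodgkin-Huxley-type burster~\cite{Sherman,StanMos}. From
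one period of its slow variable they recover the dimension, a one-parameter
family with a transition from bursts to spikes, and, in most runs, the
stability of a fixed point that the data never approach. Their evidence is
numerical and their data are free of noise. With the voltage as the recorded
variable the slow coordinate is not recovered. Some training runs give the
wrong stability, and the learned parameter matches a physical one only
qualitatively.

Later numerical work learns channel kinetics from voltage
records~\cite{Beck}, and shows that recovering the hidden states does not
ensure recovering their vector field~\cite{Zang}. Paper~\cite{Trede}
extrapolates across bifurcations after training at several parameter values.
The identifiability theorems known to us for conductance-based models rely on
an applied input, either a voltage clamp~\cite{Walch} or feedback with a given
library of channel kinetics~\cite{Burghi}.

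For a single autonomous trajectory, the question is whether it is a set of
uniqueness for the class of candidate functions~\cite{Scholl}.
Paper~\cite{Goering} proves that one trajectory suffices for a finite library
containing the true field, \emph{provided} it satisfies no relation from that
library. It also proves that generalization to an unseen attractor fails in
the class of $C^1$ fields. Paper~\cite{Shumaylov} shows that discovery among
continuous fields is equivalent to topological transitivity, and that among
real-analytic fields it succeeds on chaotic attractors of codimension less
than one. A limit cycle is insufficient in each of these three
infinite-dimensional classes. Thus these results do not explain the
observations of Ref.~\onlinecite{KS}.

The goal of this study is to show that a limit cycle of the neuron model, and
indeed any arc with nonconstant voltage, is a set of uniqueness for all
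networks with meromorphic activations. Neither chaos nor bursting nor a
generic initial state is required. Section~\ref{sec:state} deduces the
recovery of the state and of its dimension. Section~\ref{sec:net} gives a
training procedure that converges for inexact data, and Sec.~\ref{sec:family}
recovers the parameter family. All results are analytical.

Several ideas are borrowed. Density of complex trajectories is known for
generic planar polynomial equations~\cite{Khudai,IY} and for open sets of
polynomial equations in any dimension~\cite{LR}. Like those proofs, ours uses
holonomy near infinity, together with conjugation by iterates of a map close
to the identity~\cite{Nakai}. Here the field is transcendental and its
parameters are prescribed, and we must show that \emph{every} trajectory
reaches the relevant region. For this we use rescaling~\cite{Zalcman} and a
variant of Hofer's selection lemma~\cite{HV}. A precedent for a specific
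oscillator is the proof that the van der Pol cycle is not
algebraic~\cite{Odani}. Complex continuation has also been used to identify
feedforward networks~\cite{Fefferman,VB}.

\section{Hodgkin-Huxley-type models}

We consider a neuron with $r\ge1$ gating variables,
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot V&=F(V,x)=f(V)-\sum_{j=1}^r g_jx_j(V-E_j),\\
\dot x_j&=\lambda_j[h_j(V)-x_j].
\end{aligned}
\end{equation}
All parameters are real, $g_j,\lambda_j>0$, and
$h_j(V)=(1+\ee^{(v_j-V)/\theta_j})^{-1}$ is a sigmoid with midpoint $v_j$ and
$\theta_j\ne0$. The function $f$ collects a constant current and finitely
many instantaneous ones,
\[
f(V)=I-\sum_c\gamma_c(V)(V-E'_c),\qquad \gamma=\sum_c\gamma_c .
\]
Each $\gamma_c$ is a positive constant times a product, possibly empty, of
positive integer powers of its own gating functions. These are sigmoids or
bells $1/\cosh((V-v)/\theta)$ with midpoint $v$. We write $z=(V,x)$ and denote
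by $X$ both the vector field and the derivative along it.

The poles of $h_j$ form the set $P_j=v_j+\ii\pi\theta_j(2\mathbb Z+1)$ and
have residue $\theta_j$. Let $P_0$ be the set of poles of $f$, and
$P=P_0\cup\dots\cup P_r$. The system generating the data is always assumed to
satisfy four conditions.
\begin{enumerate}
\item[(A1)] The rates $\lambda_j$ are distinct.
\item[(A2)] The midpoints of all gating functions are distinct, and
$v_i\ne E_j$ for $1\le i,j\le r$.
\item[(A3)] $\gamma(+\infty)+\sum_jg_jh_j(+\infty)>0$.
\item[(A4)] $\gamma$ is not constant on $P_1\cup\dots\cup P_r$.
\end{enumerate}
Since poles come in conjugate pairs, (A4) holds as soon as $\gamma$ is not
real at one of these points.

The system of Ref.~\onlinecite{KS} has $r=2$, $(x_1,x_2)=(n,S)$,
$E_1=E_2=V_K=-75$, $\lambda_1=46.5$, $\lambda_2=1/35$, and
\begin{equation}\label{eq:ks}
\tau f=-3.6\,m_\infty(V)(V-25)-0.12\,k\,p_\infty(V)(V+75),
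\end{equation}
where $\tau=0.02$ and $k\in\{0,1\}$. The pairs $(v,\theta)$ of the sigmoids
$h_1$, $h_2$, $m_\infty$ are $(-16,5.6)$, $(V_S,10)$, $(-20,12)$, and
$p_\infty=1/(2\cosh(V+49.5))$. At the pole $-16+5.6\pi\ii$ we have
\[
\im m_\infty=\im\frac1{1+\ee^{-1/3-7\pi\ii/15}}>\frac16,
\qquad |p_\infty|<\ee^{-33}.
\]
Hence (A1)--(A4) hold for both values of $k$ and all
$V_S\notin\{-16,-20,-49.5,-75\}$. This covers every case studied in that
paper.

\section{\label{sec:state}Reconstruction of state-space vectors}

\subsection{Continuation to complex time}

The field $X$ is holomorphic on $\Omega=(\CC\setminus P)\times\CC^r$. The
\emph{leaf} of a solution is the set of points reached from it along paths in
complex time. By an \emph{arc} we mean a solution, real or complex, on a time
interval of any positive length, along which $V$ is not constant.

\begin{theorem}\label{th:dense}
The leaf of every arc is dense in $\CC^{r+1}$.
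\end{theorem}

\begin{proof}
Appendices~\ref{app:A} and~\ref{app:B} show that the closure of such a leaf
$\Sigma$ has a nonempty interior $U(\Sigma)$ in $\Omega$. This set is a union
of leaves and meets $\Sigma$, so it contains $\Sigma$. If $U(\Sigma)$ and
$U(\Sigma')$ intersect, then $\Sigma'$ meets $U(\Sigma)$ and so lies in it. By
symmetry the two leaves have the same closure. Thus the open sets $U(\Sigma)$
are pairwise equal or disjoint. They cover the complement in $\Omega$ of the
proper analytic set $\{X^mV=0\text{ for all }m\ge1\}$. This complement is
connected and dense, so one of them contains it.
\end{proof}

A \emph{network function} is obtained from the coordinates by finitely many
operations. Each applies to quantities already computed either an entire
function of several variables or a meromorphic function on $\CC$. Its domain
consists of the points where no pole is met. Examples are rational functions
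and feedforward networks of any width and depth with tanh, logistic, Gaussian,
sine or GELU units, including the architecture of the map in
Ref.~\onlinecite{KS}. The class contains the components of $X$ and is closed
under composition and differentiation.

\begin{corollary}\label{cor:uniq}
A network function that is defined and vanishes on an arc vanishes on its
whole domain.
\end{corollary}

\begin{proof}
Each operation removes from the domain the preimage of a closed discrete set
under a holomorphic function. On a connected complex manifold this leaves
either nothing or a connected dense open set. Hence the domain is connected,
and its part in the leaf is connected and dense in the leaf. By the identity
theorem the function vanishes on that part. By Theorem~\ref{th:dense} and
continuity it vanishes on the domain.
\end{proof}

\subsection{Autoencoders for the Hodgkin-Huxley-type model}

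Put $c_j=g_j(V-E_j)$. Differentiating $\sum c_jx_j=f-\dot V$ and using the
gate equations gives
\begin{equation}\label{eq:lin}
\sum_{j=1}^r\Big[\Big(\frac d{dt}-\lambda_j\Big)^mc_j\Big]x_j
=R_m-V^{(m+1)}.
\end{equation}
Here $R_m$ is a polynomial in $V,\dots,V^{(m)}$, the gating functions and
their derivatives. Let $\Delta$ be the determinant of the equations
$m=0,\dots,r-1$. Up to a nonvanishing factor it is the Wronskian of the
functions $c_j\ee^{-\lambda_jt}$. For constant $V$ it is a nonzero multiple of
$\prod_j(V-E_j)$. If all $E_j$ equal $E$, it is always a nonzero constant
multiple of $(V-E)^r$.

Solving these equations for $x$ shows that
$z\mapsto\zeta=(V,\dot V,\dots,V^{(r)})$ is a diffeomorphism between the sets
where $\Delta\ne0$. The equation $m=r$ then turns the system into
\begin{equation}\label{eq:scalar}
V^{(r+1)}=G(\zeta)=G_1(\zeta)/G_0(\zeta).
\end{equation}
Here $G_0$ and $G_1$ are polynomials in $\zeta$ and exponentials
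$\ee^{\pm V/\theta}$, and $G_0$ has the same real zeros as $\Delta$.

Now let $y$ be any one of $V,x_1,\dots,x_r$. We use the derivative embedding
$(y,\dot y,\dots,y^{(D_e-1)})$ in place of delays. An encoder $\Enc$ maps it
to $u\in\RR^{D_u}$, a latent field $\mathcal N$ moves $u$, and a decoder
$\Dec$ returns $y$. All three are real network functions. Put
\[
\Psi=\Enc(y,Xy,\dots,X^{D_e-1}y).
\]
Let $U$ be the set of real states where $\Psi$, $\mathcal N\circ\Psi$ and
$\Dec\circ\Psi$ are defined. For activations without real poles,
$U=\RR^{r+1}$.

\begin{theorem}\label{th:auto}
Suppose that $u=\Psi(z)$ satisfies $\dot u=\mathcal N(u)$ and $\Dec(u)=y$ on
one arc in $U$. Then it does so on every solution in $U$. Moreover, $\Psi$ is
an injective immersion on the part of $U$ where $V\notin\{E_1,\dots,E_r\}$.
Hence $D_u\ge r+1$, and if $D_u=r+1$ then $\Psi$ conjugates
system~\eqref{eq:sys} there to the latent system on an open set.
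\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:uniq} to $X\Psi-\mathcal N\circ\Psi$ and
$\Dec\circ\Psi-y$. This gives the first claim.

Two states with the same $\Psi$ therefore produce the same $y(t)$. They also
produce the same $V(t)$, because $h_j(V)=x_j+\dot x_j/\lambda_j$ and $h_j$ is
strictly monotone. Their gates then differ by $\alpha_j\ee^{-\lambda_jt}$,
where $\sum_j\alpha_jc_j\ee^{-\lambda_jt}=0$. Since $h_j'\ne0$, a vector in
the kernel of $d\Psi$ leads to the same relation through the linearized
equations. If $\alpha\ne0$, then $\Delta=0$ along the solution. By
Corollary~\ref{cor:uniq} the voltage is constant, and so equals some $E_j$.
\end{proof}

Exact fits with $D_u=r+1$ exist for $y=V$ by Eq.~\eqref{eq:scalar}. They also
exist for $y=x_j$ if the encoder may begin with
$h_j^{-1}(y+\dot y/\lambda_j)$ and its time derivatives. The proof permits
this, since it only needs $\Psi$ to be a network function of $z$. Thus the
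true dimension is the smallest latent dimension at which an exact fit is
possible. This is a rigorous counterpart of the learning-curve criterion of
Ref.~\onlinecite{KS}.

\section{\label{sec:net}A network model for inexact data}

\subsection{Structure of the network}

Theorem~\ref{th:auto} assumes an exact fit, which a prescribed architecture
need not attain. We now construct a model that needs no such assumption. It
combines identification through a null space~\cite{Mangan}, rational radial
basis functions~\cite{Jakobsson}, and pointwise normalization as in
Christoffel-function approximation~\cite{Marx}.

Choose a trial dimension $D$. Suppose that $\zeta=(V,\dots,V^{(D-1)})$ and
$w=V^{(D)}$ are known with error at most $\delta$ at $M$ equally spaced times
spanning a fixed real arc. Denote the data by $\zeta_m,w_m$. Let
$W=\operatorname{diag}(w_m)$, and let $\phi(\zeta)$ be the column vector with
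entries $\ee^{-|\zeta-\zeta_m|^2/2}$. For $\mu>0$ put
\[
K_{ml}=(1+w_mw_l)\ee^{-|\zeta_m-\zeta_l|^2/2},\quad A=(K+M\mu)^{-1}.
\]
The reconstructed system is $V^{(D)}=\widehat G(\zeta)$, where
\begin{equation}\label{eq:net}
\widehat G=\frac{\phi^{T}AW\phi}{q},\qquad q=1-\phi^{T}WAW\phi .
\end{equation}
Numerator and denominator are Gaussian radial basis networks. Training is one
matrix inversion and uses nothing about Eq.~\eqref{eq:sys}.

\subsection{Convergence for the Hodgkin-Huxley-type model}

\begin{theorem}\label{th:net}
Let $\mu\to0$ and $(\delta+1/M)/\mu\to0$. If $D\le r$, then $q\to0$ at every
point. If $D=r+1$, then on the set $\Delta\ne0$ the function $q$ has a
positive limit, and $\widehat G\to G$ with all derivatives, uniformly on
compact subsets.
\end{theorem}

\begin{proof}
The kernel $\kappa_\zeta=\ee^{-|\cdot-\zeta|^2/2}$ reproduces the Hilbert
space $\mathcal H$ of functions
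$\ee^{-|\zeta|^2/2}\sum a_\alpha\zeta^\alpha$ with
$\sum\alpha!\,a_\alpha^2<\infty$, see Ref.~\onlinecite{Steinwart}. These
functions extend to entire ones. They include every exponential polynomial
multiplied by $\ee^{-|\zeta|^2/2}$.

In $\mathcal H^2$ put $\psi=(-\kappa_\zeta,w\kappa_\zeta)$. Let $T$ be the
time average of $\psi\otimes\psi$ over the arc, and $\widehat T$ its average
over the data. Since $\psi$ depends smoothly on $(\zeta,w)$, we have
$\|\widehat T-T\|=O(\delta+1/M)$. By the resolvent identity, the positive
operator $\widehat\Pi=\mu(\widehat T+\mu)^{-1}$ differs from $\mu(T+\mu)^{-1}$
by at most $\|\widehat T-T\|/\mu$. By the spectral theorem, $\widehat\Pi$
therefore converges strongly to the orthogonal projection $\Pi$ onto
$\ker T$.

With $e_1=(\kappa_\zeta,0)$ and $e_0=(0,\kappa_\zeta)$, the Woodbury formula
gives
\[
\langle e_0,\widehat\Pi e_0\rangle=q>0,\qquad
\langle e_1,\widehat\Pi e_0\rangle=\phi^TAW\phi .
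\]
Both converge locally uniformly with all derivatives, because $e_0,e_1$ are
smooth in $\zeta$ and bounded strong convergence is uniform on compact sets.

The space $\ker T$ consists of the pairs $(H_1,H_0)$ with
$H_1(\zeta)=wH_0(\zeta)$ on the arc. By Corollary~\ref{cor:uniq} this relation
holds at every state. If $D\le r$, then $(\zeta,w)$ ranges over a set with
interior, so $\ker T=0$ and $q\to0$.

If $D=r+1$, the relation means $H_1=GH_0$. Applied to $\Pi e_0$ it gives
$\langle e_1,\Pi e_0\rangle=G\,\|\Pi e_0\|^2$. Finally,
$\ee^{-|\zeta|^2/2}(G_1,G_0)$ lies in $\ker T$ and is not orthogonal to $e_0$
where $\Delta\ne0$. There $\lim q=\|\Pi e_0\|^2>0$.
\end{proof}

By the implicit function theorem, every hyperbolic fixed point or cycle in the
set $\Delta\ne0$ eventually appears in the reconstructed system, and its
eigenvalues or multipliers converge. Fixed points of the reconstructed system
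can accumulate in this set only at true ones. For the model of
Ref.~\onlinecite{KS} the set is $V\ne V_K$. It contains the stable fixed point
reported there for $k=1$, $V_S=-36$.

If only $V$ is sampled, with independent identically distributed Gaussian
errors, kernel smoothing~\cite{Gasser} supplies the derivatives on an interior
subinterval. Their error is $O(M^{-c})$ for some $c>0$, with probability
tending to one, so one may take $\mu=1/\log M$. A gate record with a known
rate can be used as well, because the logit of $x_j+\dot x_j/\lambda_j$ is an
affine function of $V$.

\section{\label{sec:family}Dynamics at other parameter values}

Data recorded at one parameter value cannot tell an unstructured network how a
control parameter acts. In the map of Ref.~\onlinecite{KS}, for instance,
training at $p=0.5$ constrains the weights $B_i$ and $\beta_i$ only through
$0.5B_i+\beta_i$. To recover the family we therefore use the
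form~\eqref{eq:sys}. The number of gates and all parameters are unknown. A
\emph{candidate} is any system of this form with distinct rates.

\begin{theorem}\label{th:param}
Consider a real arc and a real solution $(\tilde V,\tilde x)$ of a candidate
on the same time interval.

(a) If $\tilde V=V$, then the candidate has $r$ gates and, after relabeling,
the same $f$, $g_j$, $E_j$, $\lambda_j$, $v_j$, $\theta_j$ and $x_j(t)$.

(b) If $\tilde x_i=x_j$ for some $i,j$, then the same holds after an affine
change of $\tilde V$.
\end{theorem}

The proof is in Appendix~\ref{app:C}. The freedom in (b) is unavoidable, since
a gate does not register the units of voltage. For the model of
Ref.~\onlinecite{KS} it is removed by prescribing the two reversal potentials.
The remaining constants in Eq.~\eqref{eq:ks} are read from the poles and
residues of $f$; those of the bell are recognized by their alternating signs.
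Thus any piece of $V$, $n$ or $S$ determines $V_S$, the other midpoints, the
slopes, the rates, and the conductances divided by $\tau$. It therefore
determines the exact diagram of regimes with respect to any of them.

For the noisy version, let $\Theta$ be a finite union of compact parameter
sets of candidates and initial states, containing the true pair. If a gate is
recorded, assume that $\Theta$ contains no nontrivial affine rescaling of the
true system.

\begin{corollary}\label{cor:noise}
Let one variable be sampled at $M$ equally spaced times spanning a real arc,
with independent centered Gaussian errors of fixed variance. Fix $\eta>0$ and
a compact set $Q\subset\RR^{r+1}$. There are $c,C>0$ such that, with
probability at least $1-C\ee^{-cM}$, every least-squares fit in $\Theta$ has
$r$ gates and, after relabeling, a field within $\eta$ of $X$ in $C^1(Q)$.
\end{corollary}

\begin{proof}
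We follow the usual consistency argument~\cite{Jennrich}. Real solutions exist
for all times, and the record $y_\vartheta$ depends continuously on
$\vartheta\in\Theta$ in the uniform norm. By Theorem~\ref{th:param} and
compactness, there is $d>0$ such that, for large $M$, every $\vartheta$
violating the conclusion has $M^{-1}\sum(y_\vartheta-y)^2(t_m)\ge d$. If it is
a least-squares fit, then
\[
\frac2M\sum_m\epsilon_m\,(y_\vartheta-y)(t_m)\ge d,
\]
where $\epsilon_m$ are the errors. Cover the records by finitely many uniform
balls of a small radius $a$. At each center the left side is Gaussian with
variance $O(1/M)$. Within a ball it changes by at most
$2aM^{-1}\sum|\epsilon_m|$. Both quantities are below $d/2$ except with
exponentially small probability.
\end{proof}

In particular, the existence and stability type of an unobserved hyperbolic
fixed point are recovered with this probability. For the model of
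Ref.~\onlinecite{KS} the same proof gives convergence of the parameters listed
above, and hence of the fields at other values of $V_S$.

\section{Conclusion}

Any arc of system~\eqref{eq:sys} determines the dynamics globally, among
networks with meromorphic activations as well as within the model class. The
arc may come from bursting, from tonic spiking or from a subthreshold
transient. The voltage is sufficient, the dimension need not be known, and the
stability of a hidden hyperbolic fixed point can be recovered from noisy data.

The results have definite limits. Theorem~\ref{th:net} gives no rate, and the
constants in Corollary~\ref{cor:noise} are not explicit. Analytic continuation
is ill-conditioned, so a very short record may require impractically accurate
data. We use derivatives and continuous time, and do not certify the
particular delay-coordinate networks trained in Ref.~\onlinecite{KS}.
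Piecewise linear activations are not covered. Neither are powers or products
of the variables $x_j$ or voltage-dependent rates, so density of leaves for
the original squid axon equations is not settled here.

\section*{Data Availability Statement}

No data were generated or analyzed in this study.

\appendix

\section{\label{app:A}Leaves with a dominant gate}

Fix a small $\rho>0$ such that the points of $P$ are at least $4\rho$ from
each other and from the real axis. At a fixed distance from $P$ all gating
functions are bounded and $f=O(1+|V|)$. Hence a solution continues along any
time path of finite length while $V$ stays away from $P$. Vectors carry the
maximum norm.

Call a point \emph{dominated} if for some $j\ge1$
\[
\dist(V,P_j)\le\rho,\qquad |x_j|\ge C_0\big(1+\max_{i\ne j}|x_i|\big).
\]

\begin{lemma}\label{lem:A}
If $\rho$ is small and $C_0$ is large, the closure of a leaf containing a
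dominated point has interior points.
\end{lemma}

\begin{proof}
Relabel so that $j=1$, and let $p\in P_1$ be the nearby pole. Put $u=V-p$,
$\xi=x_1^2/2$ and $b=(x_2,\dots,x_r)$.

\emph{Step 1: making $x_1$ arbitrarily large.} Suppose $|u|\le\rho$ and
$|x_1|\ge C_0(1+|b|)/6$. Uniformly in $p$,
\[
F=-g_1(p-E_1)x_1\big(1+O(\rho+1/C_0)\big).
\]
So $u$ can serve as the independent variable. With
$a=-\lambda_1\theta_1/(g_1(p-E_1))$ we get
\begin{align*}
d\xi&=a\big(1+O(\rho+1/C_0)\big)\frac{du}u+O(|\xi|^{1/2}|du|),\\
db&=O\big((1+|b|)\,|du|/|x_1|\big).
\end{align*}
Follow the spiral $u=u(0)(1+s/20)^{-2}\ee^{\pm\ii s}$, $s\ge0$, whose length
is $O(\rho)$. The first term of $d\xi$ is $\pm\ii a(1+e)\,ds$ with
$|e|\le1/4$. Choose the sign so that the angle between $\pm\ii a$ and $\xi(0)$
is at most $\pi/2$, and put $R=|\xi(0)|+|a|s$.

Since $R\ge C_0^2/2$ is large, integration gives $|\xi|\le2R$. Projection on
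the bisector of the angle then gives
\[
|\xi|\ge(2^{-1/2}-1/4)R-O(\sqrt R)\ge R/4 .
\]
Also $1+|b|$ at most doubles. Thus $|x_1|\ge C_0(1+|b|)/4$, and the estimates
persist for all $s$.

At a large $s$ with $u>0$, return radially to $V_0=p+\rho$. This changes $\xi$
by $O(\sqrt s)$ and keeps $b$ bounded. Hence the trace $\Sigma_0$ of the leaf
on $V=V_0$ contains points with $|x_1|$ arbitrarily large and $|b|\le B$, for
some $B\ge1$.

\emph{Step 2: loops around poles.} Take $p'\in P_i$, $i\ge1$. Go from $V_0$ to
the $\rho$-circle about $p'$ along a fixed path avoiding $P\cup\{E_1\}$, turn
once around the circle, and come back. For large $x_1$ and bounded $b$ this
acts as
\begin{equation}\label{eq:hol}
x\mapsto x+\frac{\omega_{p'}}{x_1}\mathbf e_i+O(x_1^{-2}),\quad
\omega_{p'}=-\frac{2\pi\ii\lambda_i\theta_i}{g_1(p'-E_1)},
\end{equation}
where $\mathbf e_i$ is the $i$th unit vector. Indeed, along the path
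\[
\frac{dx}{dV}=\frac{\lambda_1\mathbf e_1}{g_1(V-E_1)}+O(x_1^{-1}).
\]
The right side has $b$-derivative $O(x_1^{-1})$ and $x_1$-derivative
$O(x_1^{-2})$. So transport along the tail changes $x_1$ by $O(1)$ and has
derivative $\mathrm{Id}+O(x_1^{-1})$.

On the circle, split off the term
$\lambda_i\theta_i\mathbf e_i/((V-p')F)$. The remaining equation is
holomorphic in the disc and obeys the same derivative bounds, so its solutions
are single-valued. Gronwall's inequality and the residue theorem give
Eq.~\eqref{eq:hol}. For $p'=p$ there is no tail. The split term then affects
$b$ only through $x_1$, so $b$ changes by $O(x_1^{-3})$.

For each $i$, the numbers $\omega_{p'}$ with $p'\in P_i$ generate a dense
subgroup of $\CC$. To see this, add and subtract the values of $1/(p'-E_1)$ at
distant conjugate poles. Since $v_i\ne E_1$, this gives arbitrarily small
nonzero real and imaginary numbers.

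Fix $\eta\in(0,1/2)$. Finitely many compositions of the loops and their
inverses thus realize all displacements of norm at most $1/|x_1|$ with error
at most $\eta/(2|x_1|)$, once $x_1$ is large. Consider the continuous function
$|x_1|\dist(x,\Sigma_0)$ on the connected set $|x_1|\ge R_\eta$, $|b|\le B$,
with $R_\eta$ large. Wherever it is at most $1/2$, it is at most $\eta$. By
Step 1 it vanishes somewhere, so it is at most $\eta$ throughout. Hence
\begin{equation}\label{eq:approx}
\dist(x,\Sigma_0)=o(1/|x_1|),\qquad x_1\to\infty,\ |b|\le B .
\end{equation}

\emph{Step 3: pulling back.} The circle about $p$ acts as
\[
\mathcal T(\xi,b)=\big(\xi+\omega_p+O(|\xi|^{-1/2}),\
b+O(|\xi|^{-3/2})\big).
\]
Take any $x$ with $|\arg(\xi/\omega_p)|<\pi/4$, $|\xi|=L_0$ large and
$|b|<B/2$. Its $l$th iterate has $|b|<B$ and $|\xi|$ comparable to $L=L_0+l$.
By Cauchy's estimates, $\mathcal T^{-1}$ transforms a small deviation
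$(\delta\xi,\delta b)$ from this iterate into one with
\begin{align*}
|\delta\xi'|&\le(1+CL^{-3/2})|\delta\xi|+CL^{-1/2}|\delta b|,\\
|\delta b'|&\le(1+CL^{-3/2})|\delta b|+CL^{-5/2}|\delta\xi| .
\end{align*}
Put $d_L=|\delta\xi|+2C\sqrt L\,|\delta b|$. Since
$2\sqrt{L-1}+L^{-1/2}\le2\sqrt L$, we obtain
$d_{L-1}\le(1+C'L^{-3/2})d_L$. The product of these factors converges.

By Eq.~\eqref{eq:approx} there are points of $\Sigma_0$ with $d_L\to0$ as
$l\to\infty$. Their images under $\mathcal T^{-l}$ lie in $\Sigma_0$ and tend
to $x$. So $\Sigma_0$ is dense in an open subset of $V=V_0$. Since $F\ne0$
there, the lemma follows.
\end{proof}

\section{\label{app:B}Existence of a dominated point}

\begin{lemma}\label{lem:B}
The leaf $\Sigma$ of every arc contains a dominated point.
\end{lemma}

\begin{proof}
Suppose that it does not. Put $\size z=1+\max|x_j|$.

\emph{Step 1: poles of the gates are not reached.} Consider a time path in
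$\Sigma$ of length at most $1$ on which $|V-p|\le\rho$, where $p\in P_j$,
$j\ge1$. The other gates obey linear equations with bounded forcing, and they
bound $x_j$ because no point is dominated. So $\size z$ grows by at most a
fixed factor $C_1$. The same is true on paths staying $\rho/2$ away from
$P_1,\dots,P_r$.

Near $p$, put $u=V-p$. Then $F=F_0(t)-cx_j+O(u)$, where $c$ is constant and
$\dot F_0$ is bounded. Also $1/u=\dot x_j/(\lambda_j\theta_j)+O(1)$. Therefore
\[
\frac d{dt}\Big[\log u-\frac{F_0x_j-cx_j^2/2}{\lambda_j\theta_j}\Big]=O(1).
\]
Thus $\log u$ is bounded on the path. The solution continues as long as $V$
remains in the disc, and it omits the value $p$.

\emph{Step 2: selecting fast points.} Let $N$ exceed the orders of all poles
of $f$. Put $d(V)=\min(1,\dist(V,P_0))$ and
\[
\Gamma(z)=\frac{|F(z)|\,d(V)^N}{1+|\re V|}\le C(1+|V|)\size z .
\]
We show in Steps 2 and 3 that $\Gamma$ is bounded on $\Sigma$. Suppose
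otherwise. Then for each integer $\nu\ge1$ there is $z_\nu\in\Sigma$ with
$\Gamma(z_\nu)\ge\nu^2$ such that
\begin{equation}\label{eq:select}
\Gamma(z)\le(1+1/\nu)\,\Gamma(z_\nu)
\max\big(1,\size z/\size{z_\nu}\big)
\end{equation}
whenever $z$ is reached from $z_\nu$ by a time path of length at most
$\nu/\Gamma(z_\nu)$ on which $\size\cdot\le\nu\size{z_\nu}$.

To find $z_\nu$, start at a point with $\Gamma\ge\nu^2$ and keep moving to a
point that violates the inequality. Each move multiplies both $\Gamma$ and
$\Gamma/\size z$ by at least $1+1/\nu$. If the process never stopped,
$\int\size z\,|dt|$ over the whole path would be finite. Outside the
$\rho$-discs about $P_0$ we have $|\dot V|\le C(1+|V|)\size z$, and the gaps
between these discs are at least as wide as the discs. So $V$ would stay
bounded, and $\Gamma/\size z$ with it. This is a contradiction.

\emph{Step 3: rescaling.} Start the solutions at $z_\nu$ and put
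$V_\nu=V(z_\nu)$. On time paths of length $o(1)$ that stay away from
$P_1,\dots,P_r$, we have $\size z/\size{z_\nu}\to1$. On time discs of this
kind $x_j=x_j(0)\ee^{-\lambda_jt}+O(|t|)$, so
\begin{equation}\label{eq:frozen}
\dot V=f(V)-A_\nu(t)V+B_\nu(t)+O\big((1+|V|)|t|\big).
\end{equation}
Here $A_\nu,B_\nu$ are linear combinations of the $\ee^{-\lambda_jt}$. For
$t=\varepsilon s$, such combinations are annihilated by
$\prod_j(d/ds+\varepsilon\lambda_j)$. If they are uniformly bounded on
$|s|\le1$ and $\varepsilon\to0$, a subsequence therefore converges locally
uniformly on $\CC$ to a polynomial. Passing to subsequences, we have three
cases.

\emph{Case 1: $|\re V_\nu|\to\infty$.} Put $u=(V-\ii\im V_\nu)/\re V_\nu$ and
$s=\Gamma(z_\nu)t$. Then $u(0)=1$ and $|u'(0)|>1$. For large $\nu$,
Eq.~\eqref{eq:select} gives $|u'|\le3\re u$ as long as $|s|<3$ and
$\re u>\ee^{-10}$. Hence $u$ is holomorphic with $\re u\ge\ee^{-9}$ on
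$|s|<3$. The Schwarz lemma for the half-plane gives $|u'(0)|\le2/3$, a
contradiction.

\emph{Case 2: $\ell=d(V_\nu)\to0$.} Let $p_\nu\in P_0$ be the nearest pole,
of order $m$ with $1\le m<N$. Put $V=p_\nu+\ell u$ and $t=\varepsilon s$,
where $\varepsilon=\ell/|F(z_\nu)|$. Then $|u(0)|=|u'(0)|=1$. While
$1/2\le|u|\le2$, Eq.~\eqref{eq:select} gives $|u^Nu'|\le1+o(1)$. So a limit
$u$ exists near $s=0$, and $u^Nu'$ is a nonzero constant by the maximum
principle. Thus $s$ is a nonconstant affine function of $u^{N+1}$.

The gating functions have no zeros and are periodic in the imaginary
direction. By (A2), therefore, $f=a_\nu\ell^{-m}(u^{-m}+o(1))$ with $|a_\nu|$
comparable to $|p_\nu|$. This $o(1)$ absorbs the remainder in
Eq.~\eqref{eq:frozen}. Write that equation in $u,s$ and divide by the largest
of its four coefficients, measuring functions by their maxima on $|s|\le1$.
In the limit,
\[
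\alpha u'=\beta u^{-m}-A(s)u+B(s),
\]
where the constants $\alpha,\beta$ and polynomials $A,B$ are not all zero. As
Laurent polynomials in $u$, the four terms have disjoint sets of exponents:
$-N$, $-m$, and nonnegative exponents congruent to $1$ and to $0$ modulo
$N+1$. So all four vanish, a contradiction.

\emph{Case 3: $\re V_\nu$ is bounded and $d(V_\nu)$ is bounded below.} Put
$y_\nu=\im V_\nu$ if $|\im V_\nu|\to\infty$, and $y_\nu=0$ if $\im V_\nu$ is
bounded. Let $u=V-\ii y_\nu$ and $s=|F(z_\nu)|t$. We may assume that $y_\nu$
converges modulo the period of each gating function. The translated functions
and pole sets then have limits $\gamma^*$ and $P_j^*$. The convergence of the
functions is uniform at a fixed distance from their poles. By (A4), $\gamma^*$
is bounded and not constant on $P^*_+=P_1^*\cup\dots\cup P_r^*$.

By Step 1 and Eq.~\eqref{eq:select}, the rescaled solutions are holomorphic
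with uniformly bounded derivative on a fixed disc about $s=0$. A limit $u$ has
$|u'(0)|=1$ and, by Hurwitz's theorem, omits $P_+^*$. Near $s=0$ we have
$f=-\ii y_\nu(\gamma^*(u)+o(1))+O(1)$. Normalizing Eq.~\eqref{eq:frozen} as in
Case 2 gives
\begin{equation}\label{eq:limit}
\alpha u'=\Phi(s,u)=\beta\gamma^*(u)-A(s)u+B(s),
\end{equation}
with $\alpha,\beta,A,B$ not all zero. Since $u$ is not constant and $\gamma^*$
has poles, $\Phi\not\equiv0$.

Let $\varphi(u)\not\equiv0$ be the leading coefficient of $\Phi$ as a
polynomial in $s$. It is a linear combination of $\gamma^*$, $u$ and $1$.
These three functions are linearly independent on $P_+^*$, because $\gamma^*$
is bounded and not constant there. Choose $p\in P_+^*$ with
$\varphi(p)\ne0$. Join a value of the germ $u$ to $p$ by a path avoiding the
zeros of $\varphi$ and all other limit poles.

The inverse function $s(u)$ continues along this path and has a finite limit
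$s_*$ at $p$. If $\alpha=0$, this is because $s$ is a root of a polynomial with
nonvanishing leading coefficient. In that case we let the path avoid, except at
its end, the discrete set where a branch of $s$ is singular or critical.

If $\alpha\ne0$, we use Painlev\'e's theorem~\cite{Ince}. In the present
setting it says that a solution of $ds/du=\alpha/\Phi$ continues, with values
in the Riemann sphere and only algebraic branch points, along any path on which
the coefficients are holomorphic and $\varphi\ne0$. The value $s=\infty$ is not
reached, since $1/s=0$ solves a regular equation for $1/s$. At the branch
points $u(s)$ is holomorphic by Eq.~\eqref{eq:limit}.

Choose $s_1$ on the lifted path close to its end. Up to $s_1$ the path stays
away from all poles. By Eq.~\eqref{eq:select} and Vitali's theorem, the
rescaled solutions continue along it and converge to $u$. From $s_1$ on, as
long as they remain in the $\rho$-disc about the pole, Step 1 gives
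$\size z\le2C_1\size{z_\nu}$. Then Eq.~\eqref{eq:select} bounds $|u'|$ by a
constant independent of $s_1$.

Hence the rescaled solutions are holomorphic and bounded on a disc about $s_1$
whose radius does not depend on $s_1$. They omit poles converging to $p$. We
can choose $s_1$ so that this disc contains the rest of the path. The limit is
then nonconstant and takes the value $p$ at $s_*$, which contradicts Hurwitz's
theorem. Thus $\Gamma$ is bounded on $\Sigma$.

\emph{Step 4: $\Gamma$ cannot be bounded.} First note that a relation
\begin{equation}\label{eq:exp}
\kappa_0+\sum_{j=1}^r\big(\kappa_j+o(1)\big)\alpha_{j\nu}
\ee^{-\lambda_jt}=o(1)
\end{equation}
cannot hold uniformly on a disc as $\nu\to\infty$, if
$\kappa_0,\dots,\kappa_r$ are nonzero constants. Division by
$\max(1,|\alpha_{1\nu}|,\dots,|\alpha_{r\nu}|)$ would give in the limit a
linear dependence among $1$ and the $\ee^{-\lambda_jt}$, contrary to (A1).

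Let $Y$ be the closure of $V(\Sigma)$. It has interior points. Suppose that
$Y\ne\CC$. Let $Z$ be the closed discrete set consisting of $P$, the $E_j$,
and the zeros of $F(V,h(V))$. Since $\CC\setminus Z$ is connected, it contains
a boundary point of $Y$. Take $c\notin Y$ so close to it that a nearest point
$V_*\in Y$ to $c$ is outside $Z$.

Start solutions at points of $\Sigma$ with $V\to V_*$. As $\Gamma$ is bounded,
their voltages have a holomorphic limit on a fixed time disc. In the limit
$|1/(V-c)|$ is maximal at $t=0$, so $V\to V_*$ and $\dot V\to0$. Then
$x_j=h_j(V_*)+\alpha_{j\nu}\ee^{-\lambda_jt}+o(1)$, and the voltage equation
takes the form~\eqref{eq:exp}. Therefore $Y=\CC$.

Now start solutions at points of $\Sigma$ with $V=\nu+o(1)$. For large $\re V$
we have $|\dot V|\le C\re V$. So these solutions are holomorphic, with
$\re V>0$, on discs of radius proportional to $\log\nu$. By Montel's and
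Liouville's theorems, $V/\nu\to1$ locally uniformly, and so $\dot V/V\to0$.
The voltage equation divided by $-V$ takes the form~\eqref{eq:exp}, with
$\kappa_j=g_j$ and with $\kappa_0$ the positive number in (A3). This
contradiction proves the lemma.
\end{proof}

\section{\label{app:C}Identification of the parameters}

Let $\mathcal K$ be the field of meromorphic functions of $V$ on $\CC$, and
$\mathcal L=\mathcal K(x_1,\dots,x_r)$. By Corollary~\ref{cor:uniq},
evaluation on an arc embeds $\mathcal L$ in the meromorphic functions of time,
with $X$ acting as $d/dt$.

No polynomial $Q\in\mathcal K[x]$ of positive degree has an invariant zero
set. Indeed, for generic $V_*$ it has a zero with $V=V_*$, and
$F(V_*,h(V_*))\ne0$. The solution through that zero has nonconstant voltage,
since otherwise $F$ would vanish along it while $x\to h(V_*)$.
Corollary~\ref{cor:uniq} would then give $Q=0$.

\begin{lemma}\label{lem:C}
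Let $w\in\mathcal L$, $\lambda\in\CC$ and $Xw+\lambda w\in\mathcal K$. Then
either $w$ is constant, or $w=cx_j+c'$ for some $j$ and constants $c,c'$, and
$\lambda=\lambda_j$.
\end{lemma}

\begin{proof}
The reduced denominator $Q$ of $w$ divides $XQ$, so its zero set is invariant.
Hence $w\in\mathcal K[x]$. Write $w=w_d+\dots+w_0$ in homogeneous parts, with
$w_d\ne0$. Put $\ell=\sum g_jx_j(V-E_j)$ and
$\Lambda=\sum\lambda_jx_j\partial_{x_j}$.

The terms of degree $d+1$ give $\partial_Vw_d=0$, which settles $d=0$. For
$d\ge1$, the terms of degree $d$ give
\[
\ell\,\partial_Vw_{d-1}=(\lambda-\Lambda)w_d .
\]
For generic $x$, $\ell$ has a simple zero in $V$, and the derivative of a
meromorphic function has no residue. So both sides vanish, which settles
$d=1$. For $d\ge2$, the terms of degree $d-1$ give
\[
\ell\,\partial_Vw_{d-2}=(\lambda-\Lambda)w_{d-1}
+\sum_j\lambda_jh_j\,\partial_{x_j}w_d .
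\]
Taking the residue at a point of $P_j$ shows that $\partial_{x_j}w_d=0$ for
every $j$, which is impossible.
\end{proof}

In particular, $Xw+\lambda w=0$ with $\lambda\ne0$ forces $w=0$.

\begin{proof}[Proof of Theorem~\ref{th:param}]
(a) The two voltage equations give
$\sum\tilde g_i(V-\tilde E_i)\tilde x_i\in\mathcal L$. We use the
minimal-relation argument of differential algebra~\cite{Kolchin}. If some
$\tilde x_i\notin\mathcal L$, take a shortest relation
$\sum a_i\tilde x_i\in\mathcal L$ among such gates, with nonzero
$a_i\in\mathcal L$. It has at least two terms, and we may assume $a_1=1$.
Applying $d/dt+\tilde\lambda_1$ removes the first term. By minimality,
$\dot a_i+(\tilde\lambda_1-\tilde\lambda_i)a_i=0$ for the others, which is
impossible. So every $\tilde x_i$ lies in $\mathcal L$.

No $\tilde x_i$ is constant, because $\tilde h_i(V)$ is not. By
Lemma~\ref{lem:C}, $\tilde x_i=cx_j+c'$ and $\tilde\lambda_i=\lambda_j$, and
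therefore $\tilde h_i=ch_j+c'$. Both sigmoids have range $(0,1)$, so $(c,c')$
is $(1,0)$ or $(-1,1)$. The assignment $i\mapsto j$ is injective because the
rates are distinct. Now compare the two voltage equations as polynomials in
$x$. Every $j$ must occur, and $c\tilde g_i(V-\tilde E_i)=g_j(V-E_j)$.
Positivity gives $c=1$. The gate parameters thus agree, and the terms free of
$x$ give $\tilde f=f$.

(b) With $c=\lambda_j/\tilde\lambda_i$, the gate equations give
\[
\tilde h_i(\tilde V)=H,\qquad H=ch_j(V)+(1-c)x_j .
\]
Suppose $c\ne1$. The smooth hypersurface $H=0$ is not invariant, so $X$ is
transverse to it somewhere. By Theorem~\ref{th:dense}, $H$ has a simple zero
on the leaf of the arc.

Continue $\tilde V=\tilde v_i+\tilde\theta_i\log(H/(1-H))$ along the leaf
toward this zero. Avoid the isolated points where $H\in\{0,1\}$ or $\tilde V$
is a pole of the candidate, and finish with a straight time segment. The gates
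$\tilde x$ continue by their linear equations, and the candidate's voltage
equation persists. On the last segment $|\re\tilde V|\to\infty$, so all its
gating functions are bounded. Then $\tilde x$ is bounded and
$d\tilde V/dt=O(1+|\tilde V|)$. Hence $\tilde V$ stays bounded, a
contradiction.

Thus $c=1$ and $(\tilde V-\tilde v_i)/\tilde\theta_i=(V-v_j)/\theta_j$. An
affine change of voltage takes a candidate to a candidate, so (a) applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Packard} N. H. Packard, J. P. Crutchfield, J. D. Farmer, and
R. S. Shaw, Phys. Rev. Lett. \textbf{45}, 712 (1980).
\bibitem{Takens} F. Takens, Lecture Notes in Math. \textbf{898}, 366 (1981).
\bibitem{Bakarji} J. Bakarji, K. Champion, J. N. Kutz, and S. L. Brunton,
Proc. R. Soc. A \textbf{479}, 20230422 (2023).
\bibitem{KS} P. V. Kuptsov and N. V. Stankevich, ``Reconstruction of
neuromorphic dynamics from a single scalar time series using variational
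autoencoder and neural network map,'' arXiv:2411.07055 (2024).
\bibitem{Sherman} A. Sherman, J. Rinzel, and J. Keizer, Biophys. J.
\textbf{54}, 411 (1988).
\bibitem{StanMos} N. Stankevich and E. Mosekilde, Chaos \textbf{27}, 123101
(2017).
\bibitem{Beck} J. Beck, M. Deistler, D. V. Moln\'ar, J. H. Macke, and
P. Berens, ``Learning hybrid biophysical neuron models with neural ODEs,''
arXiv:2606.16693 (2026).
\bibitem{Zang} P. Zang, J. Hao, and Y. Cai, ``Retracing Hodgkin and Huxley:
State recovery does not certify mechanism,'' arXiv:2609.34566 (2026).
\bibitem{Trede} G. Trede, C. R. Doll, E. Weber, and D. Durstewitz,
``Topological out-of-domain generalization in dynamical systems
reconstruction,'' arXiv:2606.22969 (2026).
\bibitem{Walch} O. J. Walch and M. C. Eisenberg, ``Parameter identifiability
and identifiable combinations in generalized Hodgkin-Huxley models,''
arXiv:1511.05227 (2015).
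\bibitem{Burghi} T. B. Burghi, M. Schoukens, and R. Sepulchre, ``Feedback
identification of conductance-based models,'' arXiv:2002.09626 (2020).
\bibitem{Scholl} P. Scholl, A. Bacho, H. Boche, and G. Kutyniok, ``Symbolic
recovery of differential equations: The identifiability problem,''
arXiv:2210.08342 (2022).
\bibitem{Goering} N. G\"oring, F. Hess, M. Brenner, Z. Monfared, and
D. Durstewitz, ``Out-of-domain generalization in dynamical systems
reconstruction,'' ICML 2024, arXiv:2402.18377.
\bibitem{Shumaylov} Z. Shumaylov, P. Zaika, P. Scholl, G. Kutyniok, L. Horesh,
and C.-B. Sch\"onlieb, ``When is a system discoverable from data? Discovery
requires chaos,'' arXiv:2511.08860 (2025).
\bibitem{Khudai} M. G. Khudai-Verenov, Mat. Sb. \textbf{56(98)}, 301 (1962).
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic
Differential Equations} (AMS, 2008).
\bibitem{LR} F. Loray and J. C. Rebelo, J. Eur. Math. Soc. \textbf{5}, 147
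(2003).
\bibitem{Nakai} I. Nakai, Ann. Inst. Fourier \textbf{44}, 569 (1994).
\bibitem{Zalcman} L. Zalcman, Amer. Math. Monthly \textbf{82}, 813 (1975).
\bibitem{HV} H. Hofer and C. Viterbo, Comm. Pure Appl. Math. \textbf{45}, 583
(1992).
\bibitem{Odani} K. Odani, J. Differential Equations \textbf{115}, 146 (1995).
\bibitem{Fefferman} C. Fefferman, Rev. Mat. Iberoam. \textbf{10}, 507 (1994).
\bibitem{VB} V. Vla\v{c}i\'c and H. B\"olcskei, ``Neural network
identifiability for a family of sigmoidal nonlinearities,'' arXiv:1906.06994
(2019).
\bibitem{Mangan} N. M. Mangan, S. L. Brunton, J. L. Proctor, and J. N. Kutz,
IEEE Trans. Mol. Biol. Multi-Scale Commun. \textbf{2}, 52 (2016).
\bibitem{Jakobsson} S. Jakobsson, B. Andersson, and F. Edelvik, J. Comput.
Appl. Math. \textbf{233}, 889 (2009).
\bibitem{Marx} S. Marx, E. Pauwels, T. Weisser, D. Henrion, and
J. B. Lasserre, Constr. Approx. \textbf{54}, 391 (2021).
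\bibitem{Steinwart} I. Steinwart, D. Hush, and C. Scovel, IEEE Trans. Inf.
Theory \textbf{52}, 4635 (2006).
\bibitem{Gasser} T. Gasser and H.-G. M\"uller, Scand. J. Statist.
\textbf{11}, 171 (1984).
\bibitem{Jennrich} R. I. Jennrich, Ann. Math. Statist. \textbf{40}, 633
(1969).
\bibitem{Ince} E. L. Ince, \emph{Ordinary Differential Equations} (Dover,
1956), Chap.~XIII.
\bibitem{Kolchin} E. R. Kolchin, \emph{Differential Algebra and Algebraic
Groups} (Academic Press, 1973).
\end{thebibliography}

\end{document}
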